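\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cW}{\mathcal W}
\newcommand{\MIC}{\mathsf{MIC}}
\newcommand{\Isoc}{\mathsf{Isoc}}
\newcommand{\D}{\mathsf D}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\kx}{k[\underline x]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\title{Isocrystals on singular schemes and de Rham--Witt connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that convergent and overconvergent isocrystals on any scheme locally of finite type over a perfect field of positive characteristic embed fully faithfully into integrable connections for the corresponding rational de Rham--Witt complex. The essential image is given by a condition at the generic points, which holds whenever there is a Frobenius structure. This removes both the smoothness hypothesis and the Frobenius structure from a theorem of Mu\~noz--Bertrand. We also answer his question on local freeness.
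\end{abstract}

\maketitle

\section*{Introduction}

On a smooth variety over a perfect field $k$ of characteristic $p$, crystalline cohomology is computed by the de Rham--Witt complex \cite{Ill}. Davis, Langer and Zink found an overconvergent subcomplex which plays the same role for rigid cohomology \cite{DLZ}. These complexes are Zariski sheaves, they involve no choice of lifting or embedding, and they carry a canonical Frobenius. One would like an equally intrinsic description of the coefficients of both theories.

Etesse attached a de Rham--Witt connection to a crystal \cite{Et88}. Bloch proved that, on a smooth scheme, locally free crystals are in this way equivalent to quasi-nilpotent integrable de Rham--Witt connections \cite{Bloch}. An overconvergent counterpart was proposed by Ertl \cite{Ertl}.

The strongest result we know of for isocrystals is due to Mu\~noz--Bertrand \cite[\S7]{MB}. For $X$ smooth, it identifies convergent $F$-isocrystals with Frobenius structures on integrable $W\Omega_X[1/p]$-connections on locally finite projective modules, and likewise in the overconvergent case. The Frobenius structure is used there to pass to free modules and to make the matrix of a connection small. Smoothness is used through the local structure of the de Rham--Witt complex.

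That structure is lost on a singular scheme. Berthelot, Bloch and Esnault treated the term of degree zero in this setting \cite{BBE}. For forms of higher degree, Berthelot worked with the complex of a smooth ambient scheme \cite{Ber12}, while Ertl and Miller sheafified for the $h$-topology \cite{EM}.

In this paper we remove both hypotheses, without modifying the complex. Let $X$ be any scheme locally of finite type over $k$. Call a de Rham--Witt connection \emph{solvable} if, at each generic point of $X$ and for each $n$, it has a basis which is horizontal modulo $p^n$. We prove that convergent isocrystals on $X$ are equivalent to solvable integrable $W\Omega_X[1/p]$-connections, and that overconvergent isocrystals are equivalent to solvable integrable $W^\dagger\Omega_X[1/p]$-connections (theorem \ref{main}). Solvability cannot be omitted, but it follows from a Frobenius structure. Hence the equivalences of \cite{MB} hold for every $X$, and for every power of Frobenius (theorem \ref{mainF}).

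It is also asked in \cite[\S5 and \S7]{MB} whether the underlying modules are locally free. We observe that a theorem of \v Cesnavi\v cius gives a positive answer, and that local freeness fails on a nodal curve.

We do not use the results of \cite{MB}. On the affine space we perform a change of basis in the spirit of \cite{Bloch} and \cite{MB}, written as a fixed point equation whose solution is easily seen to overconverge. To reach singular schemes we use the descent theorems of Ogus and Lazda for isocrystals. The difficulty is then to show that horizontality can be checked on an alteration, and we do this with topological restriction homology.

\section{Connections}

Throughout, $k$ is a perfect field of characteristic $p>0$. We write $v$ for the valuation of $W(k)[1/p]$ with $v(p)=1$, and $|\cdot|$ for an associated absolute value. A \emph{variety} is a separated $k$-scheme of finite type.

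We treat both theories at once. The symbol $\star$ is void in the convergent case and is $\dagger$ in the overconvergent case. For a $W(k)$-algebra $B$ of finite type, $B^\star$ is accordingly its $p$-adic or its weak completion. Differential forms on such rings are always the continuous ones over $W(k)$.

We first recall the de Rham--Witt complex of $\kx=k[x_1,\ldots,x_\ell]$ from \cite[I.2]{Ill} and \cite{DLZ}. For a \emph{weight} $w\in\mathbb N[1/p]^\ell$, put $|w|=\sum_iw_i$, and let $u(w)$ be the least $u\geqslant0$ such that $p^uw\in\mathbb N^\ell$. Consider the forms
\[
x^w\sum_{I\subset\operatorname{supp}(w)}a_I\,d\log x_I,\qquad\text{with the rule }d(x^w)=x^w\sum_iw_i\,d\log x_i.
\]
Let $\Lambda_w$ be the module of those which have, together with their differential, coefficients in $W(k)$. In degree zero, $\Lambda_w^0=p^{u(w)}W(k)x^w$. Then $W\Omega_{\kx}$ consists of the series $\sum_w\omega_w$ with $\omega_w\in p^{m_w}\Lambda_w$, where $m_w\in\mathbb N\cup\{\infty\}$ and $m_w+u(w)\to\infty$. The subcomplex $W^\dagger\Omega_{\kx}$ is defined by requiring, for some $\varepsilon>0$ and $c\geqslant0$, that
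\begin{equation}\label{overconvergence}
m_w+u(w)\geqslant\varepsilon|w|-c\quad\text{for all }w.
\end{equation}

For a quotient $A$ of $\kx$, one defines $W^\dagger\Omega_A$ as the image of $W^\dagger\Omega_{\kx}$ in $W\Omega_A$. For $a\in A$, let $\deg_A(a)\in\mathbb N$ be the least degree of a polynomial representing $a$. We shall use the following facts from \cite{Ill}, \cite[\S1]{DLZ} and \cite[\S2]{DLZW}.
\begin{itemize}
\item[(W1)] $W^\star\Omega_A$ is a dga, independent of the presentation and functorial in $A$. It has operators $F$ and $V$ with $FV=VF=p$. The absolute Frobenius $\Fr$ induces the endomorphism $\phi$ equal to $p^iF$ in degree $i$.
\item[(W2)] A Witt vector $(a_n)_n$ lies in $W^\dagger(A)$ if and only if $\deg_A(a_n)=O((n+1)p^n)$. The ring $W^\dagger(A)$ is weakly complete.
\item[(W3)] On smooth affine varieties, $\Spec A\mapsto W^\star\Omega_A$ is an \'etale sheaf without $p$-torsion. If $A$ is a smooth domain with fraction field $L$, then $W\Omega_A\to W\Omega_L$ is injective, and $W\Omega_L$ has no $p$-torsion.
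\end{itemize}

Put $\cW_A=W^\star\Omega_A[1/p]$. For $X$ locally of finite type over $k$, let $\cW_X$ be the Zariski sheaf associated with $\Spec A\mapsto\cW_A$. It is a subsheaf of $W\Omega_X[1/p]$, whose sections on an affine open $\Spec A$ are $W\Omega_A[1/p]$.

By (W1), $\phi$ is an \emph{automorphism} of $\cW_A$ and of $\cW_X$. Since a power of $\phi$ factors through the surjection $\cW_A\to\cW_{A_{\mathrm{red}}}$, this surjection is an isomorphism.

\begin{definition}
We denote by $\MIC^\star(X)$ the category of $\cW^0_X$-modules $M$ which are locally direct summands of finite free modules, endowed with an additive map $\nabla\colon M\to M\otimes\cW^1_X$ satisfying the Leibniz rule and $\nabla^2=0$. Morphisms are the horizontal linear maps. Similarly, for a dga $\mathcal A$, we denote by $\MIC(\mathcal A)$ the category of finite projective $\mathcal A^0$-modules with an integrable connection.
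\end{definition}

For $X$ smooth, $\MIC^\star(X)$ is the category of locally finite projective connections of \cite{MB}. Morphisms of schemes and of dgas give pull-back functors, and $\phi^*$ is an autoequivalence. An object or a morphism of $\MIC^\star(X)$ is locally described by finitely many matrices and relations. It therefore comes from $\MIC(\cW_A)$ on small enough affine opens $\Spec A$.

On a free module we write $\nabla=d+N$ and call $N$ the matrix of $\nabla$. Integrability reads $dN+N^2=0$. A matrix $G$ is a horizontal map from $d+N_1$ to $d+N_2$ when $dG=GN_1-N_2G$.

If $L$ is a field of characteristic $p$, then $W(L)[1/p]$ is a field. Indeed, a non-zero Witt vector is $V^n(a)$ for a unit $a$, and the automorphism $F^n$ sends it to $p^na$. For a generic point of $X$ with residue field $L$, an object $M$ of $\MIC^\star(X)$ thus gives a connection $M_L\in\MIC(W\Omega_L[1/p])$ on a vector space.

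\begin{definition}
An object $M$ of $\MIC^\star(X)$ is \emph{solvable} if, for the residue field $L$ of every generic point of $X$ and for every $n\in\mathbb N$, there is a basis of $M_L$ in which the matrix of $\nabla$ has coefficients in $p^nW\Omega^1_L$.
\end{definition}

Solvability is preserved by $\phi^*$, and by pull-back along morphisms sending generic points to generic points.

\begin{lemma}\label{frobsolvable}
If $\phi^{a*}M\cong M$ for some $a\geqslant1$, then $M$ is solvable.
\end{lemma}

\begin{proof}
Let $N$ be the matrix of $M_L$ in some basis. For each $n$, the connection $M_L\cong\phi^{an*}M_L$ has a basis with matrix $p^{an}F^{an}(N)$, and $F$ preserves $W\Omega^1_L$.
\end{proof}

\section{The functor}

We denote by $\Isoc^\star(X)$ the category of convergent or overconvergent isocrystals on $X$ over $W(k)[1/p]$. We refer to \cite[\S2]{Ber} and \cite{LS} for its definition, and for (I1) and (I2) below.
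\begin{itemize}
\item[(I1)] $\Isoc^\star$ is a Zariski stack of abelian categories, and $\Isoc^\star(X)=\Isoc^\star(X_{\mathrm{red}})$.
\item[(I2)] Let $X=\Spec A$ be smooth, and let $R=B^\star$ for a smooth lift $B$ of $A$. The realisation $E\mapsto E_R$ is a fully faithful functor to $\MIC(\Omega_R[1/p])$. It commutes with pull-back along any lift of a morphism or of Frobenius. Given \'etale coordinates $x_i$, put $\nabla_i=\nabla(\partial/\partial x_i)$. For the $p$-adic norm and every $\eta<1$ we have
\begin{equation}\label{taylor}
\lim_{|I|\to\infty}\eta^{|I|}\,\|\nabla^I(m)/I!\|=0\quad\text{for all sections }m.
\end{equation}
Conversely, let $R=W(k)[\underline x]^\star$, and let $\|\cdot\|_\lambda$ be the supremum norm on the polydisc of radius $\lambda$. An integrable connection on a free module is a realisation as soon as, for each $\eta<1$, \eqref{taylor} holds for $\|\cdot\|_1$ in the convergent case, and for $\|\cdot\|_\lambda$ with all $\lambda>1$ close enough to $1$ in the overconvergent case.
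\item[(I3)] For a proper surjective morphism of varieties $Y\to X$, the category $\Isoc^\star(X)$ is equivalent to that of isocrystals on $Y$ with a descent datum. The functor $\Fr^*$ is an autoequivalence of $\Isoc^\star(X)$. See \cite[\S4]{Ogus} for the convergent case, and \cite[theorem 5.1 and \S6]{Lazda} for the overconvergent case.
\end{itemize}

The following construction evaluates an isocrystal along the map from functions on a tube to Witt vectors, which was used in \cite[\S4]{BBE} and \cite[\S4]{DLZ}.

\begin{proposition}\label{functor}
For every $X$ locally of finite type over $k$ there is a functor
\[
\D\colon\Isoc^\star(X)\to\MIC^\star(X),
\]
with transitive isomorphisms $\D f^*\cong f^*\D$ for $k$-morphisms $f$, and $\D\Fr^*\cong\phi^*\D$.

In the situation of {\upshape(I2)}, let $t\colon R\to W^\star(A)$ be a morphism of $W(k)$-algebras lifting the identity of $A$. Then $\D(E)$ is, functorially in $E$, the sheaf associated with $t^*E_R$.
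\end{proposition}

\begin{proof}
By glueing, it suffices to give a construction for $X=\Spec A$ reduced which is compatible with pull-backs. The ring $W(A)$ is then $p$-adically complete and has no $p$-torsion.

Let $S\subset W^\star(A)$ be a finite subset whose image generates $A$. Let $J=(p,g_1,\ldots,g_m)$ be the kernel of the resulting surjection $W(k)[x_s:s\in S]\to A$, and put
\[
\mathcal O_S=\bigl(W(k)[x_s,y_1,\ldots,y_m]/(py_j-g_j^2)_j\bigr)^\star[1/p].
\]
This is the ring of analytic, or overconvergent, functions on the closed tube defined by $|x_s|\leqslant1$ for $s\in S$ and $|g|\leqslant|p|^{1/2}$ for $g\in J$. It does not depend on the $g_j$. The closed tube lies in the tube of $X$, and every strict neighbourhood of the latter contains the affinoid $\{|x_s|\leqslant\lambda,\ |y_j|\leqslant\lambda\}$ for some $\lambda>1$. So an isocrystal $E$ restricts to an object $E_S$ of $\MIC(\Omega_{\mathcal O_S})$.

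The substitution $x_s\mapsto s$ sends $g_j$ to an element $V(b_j)$ with $b_j\in W^\star(A)$, and $V(b_j)^2=pV(b_j^2)$. By (W2), sending $y_j$ to $V(b_j^2)$ defines a morphism $t_S\colon\mathcal O_S\to\cW_A^0$. Polynomials in the $x_s$ are $p$-adically dense in $\mathcal O_S$, so $t_S$ is the only continuous extension of the substitution. The chain rule for series in the $x_s$ and $y_j$ holds in each $W_n\Omega^1_A$, hence in $W\Omega_A^1$. Thus $t_S$ extends to a morphism of dgas $\Omega_{\mathcal O_S}\to\cW_A$, and we obtain $t_S^*E_S\in\MIC(\cW_A)$.

Let $f\colon A\to A'$ be a morphism of reduced $k$-algebras of finite type, or the absolute Frobenius. Choose $S'\supset f(S)$ as above. The map $x_s\mapsto x_{f(s)}$, taken semilinear in the second case, induces a map $\mathcal O_S\to\mathcal O_{S'}$ compatible with $t_S$ and $t_{S'}$. The definition of the pull-back of an isocrystal provides transitive horizontal isomorphisms $E_S\otimes\mathcal O_{S'}\cong(f^*E)_{S'}$. For $f=\mathrm{id}$, they make the $t_S^*E_S$ into a directed system of isomorphisms, and we let $\D(E)$ be the sheaf associated with its colimit. For general $f$, they give the stated compatibilities.

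For the last assertion, note that $t$ is injective, because it is so modulo $p$. Take for $S$ the image under $t$ of a finite set of generators of $B$. The map $x_{t(b)}\mapsto b$ sends $J$ into $pB$, so it extends to $\mathcal O_S\to R[1/p]$. It pulls $E_S$ back to $E_R$, and its composite with $t$ is $t_S$.
\end{proof}

\section{De Rham--Witt matrices}\label{matrices}

In this section, $A$ is a connected finite \'etale $\kx$-algebra, with fraction field $L$.

Put $P=W(k)[\underline x]^\star$, and let $\sigma$ be the lift of Frobenius with $\sigma(x_i)=x_i^p$. The ring $P$ is noetherian and henselian along $p$; see \cite{Fulton} and \cite{Et02} for the overconvergent case. So $A$ lifts functorially to a finite \'etale $P$-algebra $R$, which is a lift as in (I2). Moreover, $\sigma$ extends uniquely to $R$, and $P\otimes_{\sigma,P}R\cong R$. Let $C$ be the $p$-adic completion of $R_{(p)}$, a discrete valuation ring with residue field $L$.

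The map $x_i\mapsto[x_i]$ extends uniquely to morphisms $t\colon R\to W(A)$ and $t\colon C\to W(L)$ lifting the identity, and $t\sigma=\phi t$. We have $t(R)\subset W^\star(A)$ by \cite[proposition 3.2]{DLZ}. We often regard $t$ as an inclusion. Then $\Omega_P$ is the part of $W^\star\Omega_{\kx}$ supported on integral weights.

In the next three lemmas, $\mathcal A\subset\mathcal B$ denotes either $\Omega_P\subset W^\star\Omega_{\kx}$ or $\Omega_C\subset W\Omega_L$.

\begin{lemma}\label{homotopy}
There are a retraction $\pi\colon\mathcal B\to\mathcal A$ of differential graded $\mathcal A$-bimodules and an additive map $h\colon\mathcal B\to\mathcal B$ of degree $-1$ such that
\[
dh+hd=1-\pi,\qquad h\pi=\pi h=0.
\]
\end{lemma}

\begin{proof}
In the first case, let $\pi$ be the projection on integral weights, and let $h$ vanish on these weights. For each other weight $w$, choose $j$ such that $v(w_j)=-u(w)$. Let $h$ act on $\Lambda_w$ as $w_j^{-1}$ times the contraction with $x_j\partial/\partial x_j$. Cartan's formula gives $dh+hd=1$ in weight $w$. Since $h$ preserves integrality of coefficients, this formula also shows that $h(\Lambda_w)\subset\Lambda_w$. So $h$ and $\pi$ act on $W^\star\Omega_{\kx}$.

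In the second case, \'etale base change \cite[I.1.14]{Ill} and passage to a filtered colimit give $W_n\Omega_L=C/p^n\otimes_{P/p^n}W_n\Omega_{\kx}$. We extend $\pi$ linearly over $C$ and take the limit over $n$. By the Leibniz rule, $\pi$ still commutes with $d$.

The maps $\Omega_C/p^n\to W_n\Omega_L$ are quasi-isomorphisms, by \cite[II.1.4]{Ill} and a filtered colimit. Hence so is their limit, and $\ker\pi$ is acyclic. Its terms are $p$-adically complete and torsion free, and therefore so are its groups of cycles. Such a group is the completion of a free $\mathbb Z_p$-module. Thus the surjections $d$ onto the groups of cycles split, which gives a contraction $h$ of $\ker\pi$. We extend it by zero on $\mathcal A$.
\end{proof}

We fix the maps $\pi$ and $h$ constructed in this proof.

\begin{lemma}\label{morphisms}
Let $N_1$ and $N_2$ be square matrices over $p\mathcal A^1$. A matrix $G$ over $\mathcal B^0[1/p]$ such that $dG=GN_1-N_2G$ has its coefficients in $\mathcal A^0[1/p]$.
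\end{lemma}

\begin{proof}
We may assume that $G$ has coefficients in $\mathcal B^0$. The matrix $G'=G-\pi(G)$ satisfies the same equation, so that $G'=h(dG')=h(G'N_1-N_2G')$. By induction, $G'$ is divisible by every power of $p$. Hence $G'=0$.
\end{proof}

\begin{lemma}\label{gauge}
Let $s\geqslant1$, and let $N\in\Mat_r(p^s\mathcal B^1)$ satisfy $dN+N^2=0$. There is $g\in\mathrm{GL}_r(\mathcal B^0)$ such that $g^{-1}Ng+g^{-1}dg$ has coefficients in $p^s\mathcal A^1$.
\end{lemma}

\begin{proof}
Assume first that $\mathcal B$ is $W\Omega_{\kx}$ or $W\Omega_L$. The map
\[
\Theta(U)=h\bigl(U\pi(N+NU)-N-NU\bigr)
\]
is a $p$-adic contraction of $\Mat_r(p\mathcal B^0)$. Its fixed point $U=\lim_n\Theta^n(0)$ satisfies $\pi(U)=0$, hence $h(dU)=U$. Put
\[
g=1+U,\qquad N'=\pi(Ng),\qquad\Delta=dg+Ng-gN'.
\]
We must show that $\Delta=0$. We have $\pi(\Delta)=0$ and $h(\Delta)=U-\Theta(U)=0$, so that $\Delta=h(d\Delta)$. Put $Q=dN'+N'^2$. Differentiating $\Delta$ and using $dN+N^2=0$, we find
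\[
d\Delta=-N\Delta-\Delta N'-gQ.
\]
Applying $\pi$ gives $Q=-\pi(N\Delta)$. So if $p^m$ divides $\Delta$, then $p^{m+1}$ divides $Q$, hence $d\Delta$, hence $\Delta$. Thus $\Delta=0$.

Now let $\mathcal B=W^\dagger\Omega_{\kx}$, and carry out this construction in $W\Omega_{\kx}$. It suffices to show that $U$ is overconvergent. Indeed, $U/p$ and $N'$ are then overconvergent, and $g$ is invertible by weak completeness.

Write $v(\omega_w)$ for the least valuation of the coefficients of $\omega_w$ on the forms $x^wd\log x_I$. For $\varepsilon'>0$, consider the $p$-adically closed subgroups
\begin{align*}
\Gamma^0&=\{a\in W(\kx):v(a_w)\geqslant\varepsilon'|w|+u(w)/2\text{ for all }w\},\\
\Gamma^1&=\{\omega\in W\Omega^1_{\kx}:v(\omega_w)\geqslant\varepsilon'|w|-u(w)/2\text{ for all }w\}.
\end{align*}
We have $\Gamma^0\Gamma^1\subset\Gamma^1$, because $u(w')\leqslant u(w)+u(w+w')$. Clearly $\pi(\Gamma^1)\subset\Gamma^1$. Also $h(\Gamma^1)\subset\Gamma^0$, because $h$ raises valuations in weight $w$ by at least $u(w)$.

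The coefficients of $N$ satisfy \eqref{overconvergence} with all $m_w\geqslant1$. Hence $(1+c)(m_w+u(w))\geqslant\varepsilon|w|$, and they belong to $\Gamma^1$ for $\varepsilon'=\varepsilon/(2+2c)$. It follows that $\Theta$ preserves $\Mat_r(\Gamma^0)$. So $U$ has coefficients in $\Gamma^0$, which is contained in $W^\dagger(\kx)$.
\end{proof}

The next lemma lets us apply these results to projective modules, with no Frobenius structure.

\begin{lemma}\label{stablyfree}
Finite projective modules over $P[1/p]$ and over $\cW^0_{\kx}$ are stably free.
\end{lemma}

\begin{proof}
The element $p$ is a non-zero-divisor in the Jacobson radical of $P$, and $P/p=\kx$. So $P$ is regular, and its finite projective modules are free by the Quillen--Suslin theorem and Nakayama's lemma. By regularity, $\mathbb Z=K_0(P)\to K_0(P[1/p])$ is onto. This proves the first assertion.

Let $e_0$ be an idempotent matrix over $p^{-c}W^\star(\kx)$, with $c\in\mathbb N$. Fix $n>2c$ and put $e=\phi^n(e_0)$. Since $\phi$ is an automorphism of $\cW^0_{\kx}$, it is enough to conjugate $e$ to a matrix over $P[1/p]$. Divisibilities below are taken in $W^\star(\kx)$.

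Write $e=a+b$ with $a=\pi(e)$. The matrices $p^ce$ and $p^ca$ are integral. If $p^nw$ is not an integral weight, then $\phi^n(\Lambda^0_w)\subset p^n\Lambda^0_{p^nw}$. So $p^{n-c}$ divides $b$. Applying $\pi$ to $e^2=e$ shows that $\delta=a^2-a$ equals $-\pi(b^2)$, which is divisible by $p^{2n-2c}$.

Let $q\in T\mathbb Z[[T]]$ be the solution of $(1+4T)(q^2-q)+T=0$. The matrix $q(\delta)$ has coefficients in $p^{2n-2c}P$, because $P$ is complete or weakly complete. Put $e'=a+(1-2a)q(\delta)$. As $(1-2a)^2=1+4\delta$, the matrix $e'$ is idempotent, and $p^{n-c}$ divides $e'-e$. Finally,
\[
g=e'e+(1-e')(1-e)=1+(e'-e)(2e-1)
\]
is congruent to $1$ modulo $p^{n-2c}$. So it is invertible, and $ge=e'g$.
\end{proof}

We can now describe all de Rham--Witt connections on $A$. They are obtained from ordinary connections by inverting the functor $\sigma^*$.

\begin{proposition}\label{local}
The functor $t^*\colon\MIC(\Omega_R[1/p])\to\MIC(\cW_A)$ has the following properties.
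\begin{enumerate}
\item For all objects $E_1$ and $E_2$, it is bijective on $\Hom(\sigma^{n*}E_1,\sigma^{n*}E_2)$ for $n$ large.
\item For every $M\in\MIC(\cW_A)$, its essential image contains $\phi^{n*}M$ for $n$ large.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor is faithful, since $t$ is injective and the modules are projective.

Suppose first that $A=\kx$. By lemma \ref{stablyfree}, every object of either category becomes free after adding a trivial connection. Its matrix becomes divisible by $p$ after enough pull-backs by $\sigma$ or $\phi$. Assertion (1) passes to direct summands, so it follows from lemma \ref{morphisms}. For (2), lemma \ref{gauge} shows that $\phi^{n*}M$ is a direct summand of some $t^*E$, where $E$ is free with matrix divisible by $p$. By lemma \ref{morphisms}, the projector comes from $E$.

For general $A$, we claim that
\begin{equation}\label{basechange}
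\cW_A=R\otimes_P\cW_{\kx}.
\end{equation}
Choose a finite \'etale Galois extension $A'$ of $\kx$, with group $G$ and lift $R'$, such that $A=A'^H$ for a subgroup $H$. The group $G$ acts semilinearly on the $R'$-module $\cW_{A'}$, with invariants $\cW_{\kx}$ by (W3). Galois descent for $R'/P$ gives $\cW_{A'}=R'\otimes_P\cW_{\kx}$. Taking $H$-invariants proves the claim.

Regard $\mathcal R=R[1/p]$ as an algebra in the tensor category $\MIC(\Omega_P[1/p])$. A module over a finite \'etale algebra is finite projective if and only if it is so over the base ring. Hence $\MIC(\Omega_R[1/p])$ is the category of $\mathcal R$-modules in $\MIC(\Omega_P[1/p])$. By \eqref{basechange}, $\MIC(\cW_A)$ is likewise the category of $t^*\mathcal R$-modules in $\MIC(\cW_{\kx})$. These identifications commute with the Frobenius pull-backs, because $\sigma^*\mathcal R\cong\mathcal R$.

Assertion (1) now follows from the case of $\kx$, as $\mathcal R$-linearity can be checked after applying the faithful functor $t^*$. For (2), write $\phi^{n*}M\cong t^*E$ over $\kx$. After increasing $n$, the action $t^*(\mathcal R\otimes E)\to t^*E$ comes from a map $\mathcal R\otimes E\to E$ by (1). By faithfulness, this map is a module structure.
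\end{proof}

\section{The smooth case}

We keep the notation of section \ref{matrices}. The following lemma is a form of the classical criterion of solvability at a generic point, for which see \cite{KedBook}. We include a proof.

\begin{lemma}\label{criterion}
An object $E$ of $\MIC(\Omega_R[1/p])$ is the realisation of an isocrystal if and only if, for every $n$, the connection $E_C=E\otimes_RC$ has a basis with matrix over $p^n\Omega^1_C$.
\end{lemma}

\begin{proof}
Let $E$ be a realisation. By \eqref{taylor}, $\nabla^I(m)\to0$ for each $m\in E$. When $m$ runs through a finite set of generators, the $\nabla^I(m)$ therefore span a $C$-lattice of $E_C$ stable under the $\nabla_i$. So $E_C$ has a matrix over $\Omega^1_C$. By (I3), $E\cong\sigma^{n*}E'$ for another realisation $E'$, to which the same argument applies. We conclude because $\sigma^n(\Omega^1_C)\subset p^n\Omega^1_C$.

Conversely, assume the condition, and put $\rho_0=|p|^{1/(p-1)}$ and $\partial_i=\partial/\partial x_i$. Given $m\geqslant1$, choose a basis whose matrix is divisible by $m!$. On the lattice it spans, $\nabla_i^m\equiv\partial_i^m\equiv0$ modulo $m!$. So the spectral radius of $\nabla_i$ on the Banach space $E_C$ is at most $|m!|^{1/m}$ for every $m$, and hence at most $\rho_0$.

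We show that this bound makes $E$ a realisation. It is preserved when we regard $E$ as a connection over $P$, and when we add a trivial connection. Moreover, $E$ is a direct summand of $R\otimes_PE$. By (I1), (I2) and lemma \ref{stablyfree}, we may thus assume that $R=P$ and that $E$ is free.

Fix $i$, and let $G_j$ be the matrix whose columns are the images of the basis under $\nabla_i^j$. Then $\nabla_i^m=\sum_j\binom mjG_{m-j}\partial_i^j$. On a polydisc of radius $\lambda\geqslant1$ where $E$ is defined, the operator norm therefore satisfies
\[
\|\nabla_i^m\|_\lambda\leqslant\max_{0\leqslant j\leqslant m}|j!|\,\|G_{m-j}\|_\lambda.
\]
Given $0<\eta<1$, choose $\rho_0<\rho'<\rho<\rho_0/\eta$. The norm $\|\cdot\|_1$ is induced by that of $C$, so $\|G_j\|_1$ and $|j!|$ are both $O(\rho'^j)$. For some large $m$, the right hand side is thus less than $\rho^m$ at $\lambda=1$. In the overconvergent case, it remains so for $\lambda>1$ close to $1$, by continuity. As the $\nabla_i$ commute, we get $\|\nabla^I\|_\lambda=O(\rho^{|I|})$. Since $|I!|\geqslant\rho_0^{|I|}$, this gives \eqref{taylor}.
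\end{proof}

\begin{proposition}\label{smooth}
If $X$ is smooth over $k$, then $\D$ is fully faithful, and its essential image consists of the solvable objects.
\end{proposition}

\begin{proof}
Both assertions are local. By Kedlaya's theorem \cite{Ked}, the opens which are finite \'etale over an affine space form a basis of $X$. So let $X=\Spec A$ be as above. By (W3), $\MIC(\cW_A)$ is a full subcategory of $\MIC^\star(X)$, and $\D(E)=t^*E_R$ by proposition \ref{functor}.

By (I2) and proposition \ref{local}, $\D$ is bijective on $\Hom(\Fr^{n*}E_1,\Fr^{n*}E_2)$ for $n$ large. As $\Fr^*$ and $\phi^*$ are equivalences, it is bijective on $\Hom(E_1,E_2)$. Every $\D(E)$ is solvable by lemma \ref{criterion}.

Let $M$ be solvable. After shrinking $X$, it lies in $\MIC(\cW_A)$. Since $\Fr^*$ and $\phi^*$ are equivalences, we may replace $M$ by any $\phi^{n*}M$. By proposition \ref{local}, we may then assume that $M=t^*E$, and that $E_C$ has a basis with matrix over $p\Omega^1_C$.

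Let $s\geqslant1$. By solvability and lemma \ref{gauge}, $M_L=t^*E_C$ has a second basis with matrix over $p^s\Omega^1_C$. Lemma \ref{morphisms}, applied to the change of basis and to its inverse, shows that this is also a basis of $E_C$. So $E$ is a realisation by lemma \ref{criterion}.
\end{proof}

\section{Descent of horizontal morphisms}

In this section, we show that morphisms in $\MIC^\star$ descend along proper surjections. We begin with Witt vectors. The argument for lemma \ref{degreezero} is well known in the convergent case; compare \cite{BBE}. The overconvergent case needs the next lemma, which is found in \cite{DLZW} for smooth algebras.

\begin{lemma}\label{reflect}
If $A\subset A'$ are reduced $k$-algebras of finite type, then $W^\dagger(A)=W(A)\cap W^\dagger(A')$.
\end{lemma}

\begin{proof}
By (W2), it suffices to bound $\deg_A$ on $A$ by an affine function of $\deg_{A'}$. Let $B\subset A[z]$ be the Rees algebra, spanned by the $az^n$ with $\deg_A(a)\leqslant n$. It is reduced and of finite type, and $B[1/z]=A[z^{\pm1}]$. Its normalisation $\widetilde B$ is finite over $B$, so $\widetilde B\cap B[1/z]\subset z^{-c}B$ for some $c\in\mathbb N$.

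Let $v_1,\ldots,v_m$ be the normalised valuations at the height one primes of $\widetilde B$ containing $z$. If $a\in A$ and $n\in\mathbb N$ satisfy $v_j(a)\geqslant-n$ for all $j$, then $az^n\in\widetilde B$. Hence $\deg_A(a)\leqslant n+c$.

Each $v_j$ restricts to a real valuation, trivial on $k$, of the residue field of a minimal prime of $A$. Some prime of $A'$ lies over this one, and the valuation extends to a real valuation of its residue field. Bounding it below on the generators of $A'$ gives $c'$ such that $v_j(a)\geqslant-c'\deg_{A'}(a)$ for all $a\in A$.
\end{proof}

\begin{lemma}\label{degreezero}
Let $Y\to X=\Spec A$ be a proper surjective morphism of varieties. Then $\cW^0_A$ is the equaliser of $\Gamma(Y,\cW^0)\rightrightarrows\Gamma(Y\times_XY,\cW^0)$.
\end{lemma}

\begin{proof}
We may assume that $X$ and $Y$ are reduced, and injectivity is then clear. Let $A'$ be the equaliser of $\Gamma(Y,\mathcal O)\rightrightarrows\Gamma((Y\times_XY)_{\mathrm{red}},\mathcal O)$. It is finite over $A$, and $Y\to\Spec A'$ is onto. Two geometric points of $\Spec A'$ with the same image in $X$ thus come from a point of $Y\times_XY$, so they are equal. Hence $\Spec A'\to X$ is a finite universal homeomorphism, and $(A')^{p^n}\subset A$ for some $n$.

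Let $\alpha$ be in the equaliser of the statement. After multiplication by a power of $p$, it lies in $W(A')$, and in $W^\star(B_i)$ for a finite affine open cover $(\Spec B_i)_i$ of $Y$. Then $p^n\alpha=V^nF^n(\alpha)$ lies in $W(A)$. In the overconvergent case, it lies in $W^\dagger(A)$ by lemma \ref{reflect} applied to $A\subset\prod_iB_i$.
\end{proof}

We now turn to forms of degree one. Descent of rational Witt differentials over a regular base is due to Ertl and Miller \cite{EM}. We need only injectivity, but over an arbitrary base. For this we use $p$-typical topological restriction homology $\TR=\lim_n\TR^n$, and we put $T=\TR[1/p]$. We rely on the following results.
\begin{itemize}
\item[(T1)] $\TR$ is a localising invariant of small stable $\infty$-categories \cite{BM}, with a natural endomorphism $V$. Evaluated on perfect complexes, it satisfies Zariski descent on varieties.
\item[(T2)] For a smooth $k$-algebra $A$, there are natural isomorphisms $\pi_i\TR(A)\cong W\Omega^i_A$ for all $i$, and $\pi_i\TR^n(A)\cong W_n\Omega^i_A$ for $i\leqslant1$, compatible with $V$ \cite[theorem B]{Hes}.
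\item[(T3)] For a connective $\mathbb F_p$-algebra spectrum $B$, the map $T(B)\to T(\pi_0B)$ is an equivalence. Indeed, by \cite[theorem C]{AMMN}, $\mathrm{THH}(B)\to\mathrm{THH}(\pi_0B)$ is a quasi-isogeny of cyclotomic spectra. It thus induces isogenies on the cyclotomic homotopy groups, which are the groups $\pi_i\TR$ by \cite{AN}.
\item[(T4)] A localising invariant is called truncating if it sends $B\to\pi_0B$ to an equivalence for every connective ring spectrum $B$. Such an invariant sends nilpotent immersions to equivalences, and abstract blow-up squares of noetherian schemes to cartesian squares \cite[\S3 and theorem A.2]{LT}.
\end{itemize}
By (T3), the invariant $\mathcal C\mapsto T(\mathcal C\otimes\mathrm{Perf}(\mathbb F_p))$ is truncating, and it agrees with $T$ on varieties. So the conclusions of (T4) hold for $T$ on varieties. The passage from (T4) to arbitrary proper covers is similar to the one made in \cite{Mathew} for $K(1)$-local invariants.

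The groups $\pi_jT(X)$ are $\mathbb Q$-vector spaces. The endomorphism $\psi=\Fr^*\circ V$ of $T(X)$ is natural in $X$, and it acts on $W\Omega^i$ as $p^iFV=p^{i+1}$. To isolate the forms of degree one, we localise at the prime ideal $(\psi-p^2)$:
\[
G_j(X)=\pi_jT(X)\otimes_{\mathbb Q[\psi]}\mathbb Q[\psi]_{(\psi-p^2)}.
\]
Localisation is exact. So for a smooth variety $Z$, (T2) and the Zariski descent spectral sequence give
\begin{equation}\label{Gsmooth}
G_j(Z)=H^{1-j}(Z,W\Omega^1_Z[1/p]).
\end{equation}

\begin{lemma}\label{detect}
Let $X$ be a variety and let $j\geqslant1$. If $\alpha\in G_j(X)$ vanishes on every smooth variety mapping to $X$, then $\alpha=0$. In particular, $G_j(X)=0$ for $j\geqslant2$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and \eqref{Gsmooth}. We argue by induction on $\dim X$, starting from the empty variety. We may assume that $X$ is reduced.

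Applying de Jong's theorem \cite{dJ} to the irreducible components gives a smooth variety $Z$ and a proper surjection $Z\to X$ which is finite and flat over a dense open $U$. By \cite[5.2.2]{RG}, there is a blow-up $X'\to X$, with centre disjoint from $U$, such that the strict transform $q\colon Z'\to X'$ of $Z$ is flat. This proper flat morphism is finite and surjective over the dense open $U$ of $X'$. So it is finite locally free, of positive rank everywhere.

The functor $q_*q^*$ on perfect complexes is the tensor product with $q_*\mathcal O_{Z'}$. It induces an endomorphism of the Zariski sheaf $T$ on $X'$ which is locally multiplication by a positive integer, hence an equivalence. Thus $q^*$ is injective on $\pi_jT$. As $q^*$ commutes with $\psi$, it is also injective on $G_j$. Since $Z'\to X$ factors through $Z$, we find that $\alpha$ vanishes on $X'$.

Let $D=X\setminus U$, and let $D'$ be its preimage in $X'$. Both have smaller dimension than $X$. By (T4) we have an exact sequence
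\[
G_{j+1}(D')\to G_j(X)\to G_j(X')\oplus G_j(D).
\]
By induction, the first term is zero and $\alpha$ vanishes on $D$. Hence $\alpha=0$.
\end{proof}

\begin{proposition}\label{degreeone}
If $f\colon Y\to X$ is a proper surjective morphism of varieties, then $\cW^1_X\to f_*\cW^1_Y$ is injective.
\end{proposition}

\begin{proof}
It suffices to treat the convergent case, with $X=\Spec A$. Let $\omega\in W\Omega^1_A[1/p]$ vanish on $Y$.

We first show that $\omega$ vanishes on every smooth connected variety $Z$ mapping to $X$. Let $L$ be the function field of $Z$. There is a finite extension $L'$ of $L$ such that $\Spec L'\to X$ factors through $Y$. The map $W\Omega^1_L[1/p]\to W\Omega^1_{L'}[1/p]$ is injective. Indeed, this holds for a separable extension by \'etale descent, and for a purely inseparable one because a power of $\phi$ then factors through it. We conclude by (W3).

Next, the isomorphism $\pi_1\TR^n(A)\cong W_n\Omega^1_A$ of (T2) extends naturally to our $A$. To see this, take a simplicial resolution $A_\bullet\to A$ by polynomial $k$-algebras. The functor $\TR^n$ commutes with filtered colimits and geometric realisations, being an iterated extension of homotopy orbits of $\mathrm{THH}$. So there is a spectral sequence
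\[
\pi_a(\pi_b\TR^n(A_\bullet))\Longrightarrow\pi_{a+b}\TR^n(A).
\]
The row $b=0$ is concentrated in $a=0$, since $W_n(A_\bullet)$ is the $n$-th power of $A_\bullet$ as a simplicial set. Hence $\pi_1\TR^n(A)=\pi_0(W_n\Omega^1_{A_\bullet})$. This group is $W_n\Omega^1_A$, because the de Rham--Witt complex commutes with reflexive coequalisers by its universal property.

The Milnor sequence now gives a natural surjection $\pi_1\TR(A)\to W\Omega^1_A$, compatible with $\psi$. It induces a natural surjection $G_1(X)\to W\Omega^1_A[1/p]$, which is the isomorphism \eqref{Gsmooth} when $A$ is smooth. Let $\alpha$ be a preimage of $\omega$. By the first step and \eqref{Gsmooth}, $\alpha$ vanishes on every smooth variety mapping to $X$. So $\alpha=0$ by lemma \ref{detect}, and $\omega=0$.
\end{proof}

\begin{proposition}\label{descent}
Let $f\colon Y\to X$ be a proper surjective morphism of varieties, and let $M$ and $M'$ be objects of $\MIC^\star(X)$. Then $f^*$ identifies $\Hom(M,M')$ with the set of morphisms $f^*M\to f^*M'$ whose two pull-backs to $Y\times_XY$ agree.
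\end{proposition}

\begin{proof}
The statement is local on $X$. So we may assume that $X=\Spec A$, and that both objects come from $\MIC(\cW_A)$. The module of linear maps $M\to M'$ is then a direct summand of a finite free module. By lemma \ref{degreezero}, a morphism as in the statement comes from a unique linear map $\gamma\colon M\to M'$. The map $\nabla\gamma-(\gamma\otimes1)\nabla$ is linear, so it is a section of $M^\vee\otimes M'\otimes\cW^1_X$. It vanishes on $Y$, hence on $X$ by proposition \ref{degreeone}.
\end{proof}

\section{The equivalences of categories}

In this section, $X$ is any scheme locally of finite type over $k$. As before, every statement holds in both the convergent and the overconvergent case.

\begin{theorem}\label{main}
The functor $\D$ is an equivalence between $\Isoc^\star(X)$ and the category of solvable integrable $W^\star\Omega_X[1/p]$-connections on locally finite projective modules.
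\end{theorem}

\begin{proof}
The statement is local, so we may assume that $X$ is a reduced variety. Its smooth locus is dense, so every $\D(E)$ is solvable by proposition \ref{smooth}. By \cite{dJ}, there is a proper surjection $f\colon Y\to X$ from a smooth variety, which sends generic points to generic points. Let $p_1$ and $p_2$ be the projections of $Y\times_XY$.

The functor $f^*$ is faithful on isocrystals by (I3), and $\D$ is faithful on $Y$ by proposition \ref{smooth}. Hence $\D$ is faithful on $X$. This holds for every variety.

Let $\gamma\colon\D(E)\to\D(E')$ be a morphism. By proposition \ref{smooth}, $f^*\gamma=\D(\beta)$ for some $\beta\colon f^*E\to f^*E'$. Faithfulness on $Y\times_XY$ gives $p_1^*\beta=p_2^*\beta$. By (I3), $\beta=f^*\alpha$ for some $\alpha\colon E\to E'$, and $\D(\alpha)=\gamma$ by proposition \ref{descent}. So $\D$ is fully faithful on every variety.

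Finally, let $M$ be solvable. Then $f^*M$ is solvable, so $f^*M\cong\D(E_Y)$ for an isocrystal $E_Y$ on $Y$. By full faithfulness on $Y\times_XY$, the canonical descent datum of $f^*M$ comes from an isomorphism $p_1^*E_Y\cong p_2^*E_Y$. It satisfies the cocycle condition, by faithfulness on $Y\times_XY\times_XY$. By (I3), $E_Y$ descends to an isocrystal $E$ on $X$. The isomorphism $f^*M\cong f^*\D(E)$ respects the descent data by construction. By proposition \ref{descent}, it descends to $X$ together with its inverse.
\end{proof}

\begin{theorem}\label{mainF}
Let $a\geqslant1$. The functor $\D$ induces an equivalence between the category $F^a\text{-}\Isoc^\star(X)$ of isocrystals $E$ with an isomorphism $\Fr^{a*}E\cong E$, and the category of integrable $W^\star\Omega_X[1/p]$-connections $M$ on locally finite projective modules with an isomorphism $\phi^{a*}M\cong M$.
\end{theorem}

\begin{proof}
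Every such $M$ is solvable by lemma \ref{frobsolvable}. We conclude with theorem \ref{main} and the isomorphism $\D\Fr^*\cong\phi^*\D$.
\end{proof}

For $X$ smooth and $a=1$, these are the two equivalences stated in \cite{MB}. Without a Frobenius structure, solvability is a real restriction.

\begin{example}
On the affine line, let $E$ be the connection $d+dx$ on $P[1/p]$, and let $M=t^*E$. The matrix $px^{p-1}dx$ of $\sigma^*E$ is divisible by $p$. If $M$ were solvable, the last step of the proof of proposition \ref{smooth} would show that $\sigma^*E$ is the realisation of an isocrystal. By \eqref{taylor}, its horizontal section $\exp(-x^p)$ would then converge on the open unit disc, which is false.
\end{example}

We end with the question of local freeness raised in \cite{MB}. We use the following case of a theorem of \v Cesnavi\v cius \cite[theorem 1.3]{Ces}. If $B$ is a regular local ring with maximal ideal $\mathfrak m$, which is geometrically regular over $W(k)$ and satisfies $p\notin\mathfrak m^2$, then every finite projective $B[1/p]$-module is free.

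\begin{proposition}
Assume that $X$ is smooth. The realisation of an isocrystal on a formal or weak formal lift of $X$ is Zariski locally free. So is the module underlying any object of $\MIC^\star(X)$.
\end{proposition}

\begin{proof}
Let $X=\Spec A$ and $R$ be as in (I2), and let $E$ be a finite projective $R[1/p]$-module. A point of $X$ defines a prime $\mathfrak p$ of $R$ containing $p$. The ring $R_{\mathfrak p}$ is noetherian and flat over $W(k)$, and $R_{\mathfrak p}/p$ is regular. So it is regular, $p$ is a regular parameter, and both of its fibres are regular over perfect fields. By the theorem just quoted, $E\otimes_RR_{\mathfrak p}$ is free. Hence $E\otimes_RR[1/g]$ is free for some $g\notin\mathfrak p$, which proves the first assertion.

For the second, we may assume by proposition \ref{local} that $\phi^{n*}M=t^*E$. Let $\bar g\in A$ be the reduction of $g$. In $W^\star(A[1/\bar g])$ we can write $t(g)=[\bar g](1+V(b))$. This is a unit, because $(1+V(b))(1-V(b))=1-pV(b^2)$. So $\phi^{n*}M$ is locally free, and so is $M$ since $\phi$ is an automorphism of $\cW_X$.
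\end{proof}

On singular schemes, projective modules cannot be replaced by locally free ones in theorems \ref{main} and \ref{mainF}.

\begin{example}
Let $X$ be the nodal curve obtained from $\mathbb A^1_k$ by identifying $0$ and $1$. The reduction of $\mathbb A^1\times_X\mathbb A^1$ is the disjoint union of the diagonal and of the points $(0,1)$ and $(1,0)$. Multiplication by $1$, $p$ and $p^{-1}$ on these components is a descent datum on the constant $F$-isocrystal of rank one. By (I3), it defines an $F$-isocrystal $E$ on $X$.

Suppose that $\D(E)$ is free near the node. A basis pulls back to a unit $m$ of $W(B)[1/p]$, where $\Spec B\subset\mathbb A^1_k$ is an open containing $0$ and $1$, and $m(1)=p^{\pm1}m(0)$. The perfection $B_{\mathrm{perf}}$ is a domain, so $p$ is a prime element of $W(B_{\mathrm{perf}})$. Thus $m$ is the product of a power of $p$ and a unit of $W(B_{\mathrm{perf}})$. This forces $v(m(0))=v(m(1))$, a contradiction.
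\end{example}

\end{document}
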